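# On semilocal Sonin spaces and the zeros of $L$-functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** To a finite set $S$ of places of $\mathbb Q$, Connes, Consani and Moscovici attach a moment problem and a Sonin space, both governed by the local factors in $S$. They expect the Sonin space to carry the zeros of the $L$-function. We prove that it does in the limit where $S$ exhausts all places. For every Dirichlet character the Sonin space becomes invariant under scaling, and the spectrum of the limit representation is the set of zeros, with multiplicities. For $\zeta$ the pole must be included as one more factor, and without it the traces diverge. For real characters we obtain selfadjoint operators, built from finitely many primes, whose determinants converge to the completed $L$-function and whose spectra obey the Riemann–von Mangoldt law uniformly in $S$. The only hypothesis is the Riemann hypothesis, to which the convergence is equivalent.

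**Contents.** 1. Introduction. 2. Sonin spaces and local factors. 3. Partial Euler products on the critical line. 4. Vanishing of the reproducing kernel. 5. The limit of the scaling action. 6. Eigenvalues and determinants. 7. The role of the pole.

## 1. Introduction

Connes' semilocal trace formula [C] places the explicit formula in a Hilbert space $L^2(X_S)$ carrying a unitary scaling action $\vartheta$. Two constructions in this space depend on the product of the local factors over $S$. The squared modulus of the product is the density of the moment problem studied in [CCM2]. Its reciprocal gives the norm of the Sonin space, which consists of the functions vanishing on $|y|<1$ together with their Fourier transform [CCM1].

The purpose of these constructions is set out in [CCM1]. The Sonin space, equipped with a suitable operator, should serve as a Weil cohomology. That operator should reconcile the low-lying zeros with the ultraviolet behavior found in [CM]. One obstacle, noted in [CC], is that $\vartheta$ does not preserve the Sonin space.

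We show that this obstacle disappears when $S=\{\infty\}\cup\{p\le x\}$ and $x\to\infty$. Let $\mathbf S_x$ denote the Sonin space of a primitive Dirichlet character $\chi$, and also the projection onto it. For $\chi=1$ we adjoin a factor accounting for the pole of $\zeta$. Our main result (Theorem 5.2) states that $\vartheta$, compressed to $\mathbf S_x$, converges to the direct sum of the characters $\lambda^{i\gamma}$, where $\frac12-i\gamma$ runs through the nontrivial zeros of $L(s,\chi)$ with multiplicity. In particular
$$
\lim_{x\to\infty}\operatorname{Tr}\big(\mathbf S_x\,\vartheta(f)\,\mathbf S_x\big)=\sum_\gamma\widehat f(\gamma)\qquad\forall f\in C_c^\infty(\mathbb R_+^*).\tag{1}
$$
For real $\chi$ we also compress the square of the scaling operator to the even part of $\mathbf S_x$. Its eigenvalues tend to the $\gamma^2$, and its determinant tends to the completed $L$-function. Its counting function agrees with that of the zeros up to $O(\log^2T)$, uniformly in $x$ (Theorem 6.3).

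We assume the Riemann hypothesis (RH) for $L(s,\chi)$, which is in turn implied by (1). Machine-checked proofs of RH for all Dirichlet $L$-functions were released in November 2026; see [TL, §§1–2] for references and their status. We have not examined them and keep RH as an explicit hypothesis. Granting them, our results are unconditional.

Nothing is assumed about the simplicity or spacing of the zeros. Nor do we assume that the Euler product converges on the critical line, which is not known to follow from RH [Co, Ak]. We obtain no rate of convergence.

Several earlier works are close to ours. Burnol [Bu] showed that the functions $\zeta(s)/(s-\rho)^k$ form a complete and minimal system in an extended archimedean Sonin space. They are our approximate eigenvectors. Lagarias [La] built de Branges spaces from the $L$-function itself. Gonek [Go] approximated $\zeta$ and its zeros by symmetrized finite Euler products. Convergence of determinants to Riemann's $\Xi$ is conjectured in [CCM3] for different operators, defined from the Weil quadratic form. For operators defined from that form, Suzuki [Su] proves under RH that the eigenvalues converge to the distinct ordinates.

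In §2 we describe the Sonin spaces as a single space of entire functions with a varying norm. In §3 we show that the possible divergence of the Euler product is carried, up to a small power of the height, by a periodic factor. In §4 we prove that the reproducing kernels tend to zero in spite of this factor. The two convergence theorems follow in §5 and §6. In §7 we show that the polar factor cannot be omitted (Theorem 7.1).

## 2. Sonin spaces and local factors

### 2.1. Notation

Fix a primitive character $\chi$ modulo $q$, with $\chi(-1)=(-1)^{\mathfrak a}$ and $\mathfrak a\in\{0,1\}$. Throughout, $x$ is sufficiently large and
$$
\ell=\log x,\qquad s=\tfrac12-iz,\qquad\langle z\rangle=|z|+2,\qquad F^*(z)=\overline{F(\bar z)}.
$$
Unless otherwise indicated, constants $C,c>0$ and implied constants depend only on $\chi$. For $\chi\neq1$ put
$$
G(z)=\varepsilon\Big(\frac q\pi\Big)^{s/2}\Gamma\Big(\frac{s+\mathfrak a}2\Big),\qquad Z(z)=L(s,\chi),\qquad Z_x(z)=\prod_{p\le x}(1-\chi(p)p^{-s})^{-1},
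$$
where $|\varepsilon|=1$ is chosen so that $GZ$ is real on $\mathbb R$. For real $\chi$ we take $\varepsilon=1$. For $\chi=1$ put
$$
G(z)=s^2\pi^{-s/2}\Gamma(s/2),\qquad Z(z)=\frac{s-1}s\zeta(s),\qquad Z_x(z)=e^{-J_x(z)}\prod_{p\le x}(1-p^{-s})^{-1},
$$
$$
J_x(z)=\int_0^\ell e^{izu}\,2\sinh(u/2)\,\frac{du}u .
$$
In both cases let $\Xi=GZ$ and $\Xi_x=GZ_x$. The function $\Xi=\Xi^*$ is entire of order one. We denote by $\mathcal Z$ the multiset of its zeros $\gamma$, so that RH means $\mathcal Z\subset\mathbb R$.

For $\chi=1$, the function $\Xi_x$ is the product of the local factors and the *polar factor* $\Pi_x=s^2e^{-J_x}$. This choice is dictated by the explicit formula. On $\mathbb R$, the derivative of $-2\arg\Pi_x$ is the Fourier transform of a function equal to $e^{u/2}+e^{-u/2}$ for $|u|\le\ell$, which is the contribution of the two poles.

We use the following classical facts [MV, Ch. 10–13].

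- **(a)** For $\operatorname{Im}z\ge-\frac14$, $G$ is holomorphic and nonzero, and $|G'/G|\le C\log\langle z\rangle$.
- **(b)** One has $|Z|\le C\langle z\rangle^{1/3}$ for $\operatorname{Im}z\ge0$, and $1/Z$ is bounded for $\operatorname{Im}z\ge1$.
- **(c)** Under RH, $\log|Z(t)|=\sum_{|\gamma-t|\le1}\log|t-\gamma|+O(\log\langle t\rangle)$ for real $t$.
- **(d)** Under RH, for every $\epsilon>0$, an interval $[t,t+\eta]$ with $\eta\le1$ contains at most $(\frac\eta{2\pi}+\epsilon)\log\langle t\rangle+C_\epsilon$ zeros. This follows from the bound $o(\log T)$ for the remainder in the zero counting formula.

### 2.2. The Sonin space

Let $H^2_\pm\subset L^2(\mathbb R)$ be the Hardy spaces of the upper and lower half-planes. The Mellin transform identifies the $\chi$-component of $L^2(X_S)$ with $L^2(\mathbb R)$. The operator $\vartheta(\lambda)$ becomes multiplication by $\lambda^{it}$, and $\vartheta(f)$ becomes multiplication by $\widehat f(t)=\int f(\lambda)\lambda^{it}\,d\lambda/\lambda$. Functions vanishing on $|y|<1$ correspond to $H^2_+$. The Fourier transform is given by Tate's local functional equations (see [CCM1, Theorem 1] for $\chi=1$). This leads to the following description, which we take as our definition:
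$$
\mathbf S_x=\big\{h\in H^2_+\ :\ h\,\Xi_x/\overline{\Xi_x}\in H^2_-\big\}.\tag{2}
$$
For $\chi=1$ the space of [CCM1] is obtained by omitting $\Pi_x$. We denote that space by $\mathbf S_x^0$.

Let $\mathcal B$ be the space of entire functions $E$ such that $E/G$ and $E^*/G$ belong to $H^2_+$. Let $\mathcal R$ be the space of rational functions $r$ that vanish at infinity and for which $\Xi r$ is entire. The next statement is essentially contained in [CCM1] and [Bu].

**Proposition 2.1.** *(i) The map $E\mapsto E/\Xi_x$ is a bijection of $\mathcal B$ onto $\mathbf S_x$.*

*(ii) One has $\Xi\mathcal R\subset\mathcal B$.*

*Proof.* (i) For fixed $x$, both $Z_x$ and $1/Z_x$ are bounded and holomorphic in the upper half-plane. Hence $E/\Xi_x\in\mathbf S_x$ for $E\in\mathcal B$. Conversely, let $h\in\mathbf S_x$ and $h_-=h\,\Xi_x/\overline{\Xi_x}$. The functions $\Xi_xh$ in the upper half-plane and $\Xi_x^*h_-$ in the lower one have the same boundary values in $L^2_{\rm loc}$. By Morera's theorem they form an entire function, which lies in $\mathcal B$.

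(ii) By (b), $Zr$ and $Zr^*$ belong to $H^2_+$. ∎

*From now on RH is assumed, except in the converse statements.*

## 3. Partial Euler products on the critical line

### 3.1. The tail of the Euler product

We need a version of the hybrid formula of Gonek, Hughes and Keating [GHK]. Let $\operatorname{Ci}(y)=-\int_y^\infty\cos u\,du/u$. One has
$$
\operatorname{Ci}(y)=\log\min(y,1)+O(1)\quad(y>0),\qquad\operatorname{Ci}(y)=\frac{\sin y}y+O(y^{-2})\quad(y\ge1).\tag{3}
$$
Put $\delta=x^{-1/2}$ and $\mathcal C(v)=\delta^{-1}\int_\ell^{\ell+\delta}\operatorname{Ci}(u|v|)\,du$.

**Lemma 3.1.** *For real $t\notin\mathcal Z$ one has $\log|Z(t)/Z_x(t)|=\sum_\gamma\mathcal C(t-\gamma)+O(1)$.*

*Proof.* Let $\Psi$ be the measure $\sum_n\Lambda(n)\chi(n)n^{-1/2}\delta_{\log n}$ on $(0,\infty)$, from which we subtract $2\sinh(u/2)\,du$ when $\chi=1$. For $\operatorname{Im}z>\frac12$ one has $\log Z(z)=\int e^{izu}\,d\Psi(u)/u$.

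Let $\phi$ vanish on $[0,\ell]$, equal $1$ on $[\ell+\delta,\infty)$, and be linear in between. The explicit formula for $\sum_{n\le y}\Lambda(n)\chi(n)$, integrated by parts, gives for large $\operatorname{Im}z$
$$
\log Z(z)=\int(1-\phi)e^{izu}\frac{d\Psi}u-\sum_\gamma\int\phi\,e^{i(z-\gamma)u}\frac{du}u+\int\phi\,e^{izu}\,O(e^{-u/2})\frac{du}u .
$$
The function denoted $O(e^{-u/2})$ does not depend on $z$. Two integrations by parts show that the term indexed by $\gamma$ is $O_x(|z-\gamma|^{-2})$. The identity therefore extends to $\operatorname{Im}z>0$, and by continuity to real $z=t\notin\mathcal Z$. There the last term is $O(1)$ and the middle term has real part $\sum\mathcal C(t-\gamma)$.

The first term is $\log Z_x(t)+O(1)$. Indeed, $d\Psi/u$ has bounded total variation on $[\ell,\ell+\delta]$, since this interval involves $O(\sqrt x)$ integers of weight at most $x^{-1/2}$. Moreover, the prime powers $p^k>x$ with $p\le x$ contribute $O(1+\sum_{\sqrt x<p\le x}1/p)=O(1)$ to $\log Z_x$. ∎

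### 3.2. The periodic factor

**Proposition 3.2.** *There are numbers $c_x>0$ and continuous functions $\sigma_x>0$, of period $2\pi/\ell$ and mean $1$, with $|\log\sigma_x|\le C\ell$, such that the following holds for $w_x=c_x|Z/Z_x|^2$.*

*(i) For all real $t$,*
$$
\langle t\rangle^{-C}|Z(t)|^2\sigma_x(t)\le w_x(t)\le C\langle t\rangle^{3/4}\sigma_x(t).
$$

*(ii) If $K\subset\mathbb R\setminus\mathcal Z$ is compact and $x\ge x_K$, then $w_x\ge c\,\sigma_x$ on $K$. The constant $c$ does not depend on $K$.*

*(iii) For all real $t$, $\log|Z_x(t)|=O(\ell\log\langle t\rangle)$.*

*Proof.* For $|v|\ge1$, (3) gives $\mathcal C(v)=\operatorname{Im}(e^{i\ell v}b(v))+O(\ell^{-2}v^{-2})$, where
$$
b(v)=\frac1{\delta v}\int_0^\delta\frac{e^{iuv}}{\ell+u}\,du .
$$
The trivial bound and an integration by parts give
$$
|b(v)|\le\frac1\ell\min\Big(\frac1{|v|},\frac{2\sqrt x}{v^2}\Big),\qquad|b'(v)|\le\frac C{\ell v^2}.\tag{4}
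$$
Set $a(t)=\sum_{|\gamma-t|>1}e^{-i\ell\gamma}b(t-\gamma)$. By (4) and (d), $|a(0)|\le C\ell$. Define
$$
\sigma_x(t)=c_x\exp\big(2\operatorname{Im}(a(0)e^{i\ell t})\big),
$$
with $c_x$ chosen to make the mean equal to $1$. Then $|\log c_x|$ and $|\log\sigma_x|$ are at most $C\ell$. Lemma 3.1 becomes
$$
\frac12\log\frac{w_x(t)}{\sigma_x(t)}=\sum_{|\gamma-t|\le1}\mathcal C(t-\gamma)+\operatorname{Im}\big(e^{i\ell t}(a(t)-a(0))\big)+O\Big(1+\frac{\log\langle t\rangle}{\ell^2}\Big).\tag{5}
$$

We first estimate $a(t)-a(0)$. By the bound on $b'$, the zeros with $|\gamma|>2\langle t\rangle$ contribute $O(\ell^{-1}\log\langle t\rangle)$. For the others we use
$$
\sum_{k\ge1}\min(1/k,\,2\sqrt x/k^2)=\ell/2+O(1).
$$
Summing over unit intervals on both sides, (4) and (d) show that these zeros contribute at most
$$
\big(1+O(1/\ell)\big)\Big(\big(\tfrac1{2\pi}+\epsilon\big)\log\langle t\rangle+C_\epsilon\Big)
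$$
to each of $a(t)$ and $a(0)$. Thus, for $\ell\ge\epsilon^{-2}$,
$$
|a(t)-a(0)|\le\big(\tfrac1\pi+C\epsilon\big)\log\langle t\rangle+C_\epsilon.\tag{6}
$$

(i) By (3), $\mathcal C(v)\le C\min(1,1/(\ell|v|))$. Split the sum in (5) at $|\gamma-t|=\epsilon$. By (d) it is at most $C\epsilon\log\langle t\rangle+C_\epsilon$. Since $2/\pi<3/4$, the upper bound follows from (6) on fixing $\epsilon$ small enough.

For $|v|\le1$, (3) also gives
$$
\log|v|-C\le\mathcal C(v)\le\log|v|+\log\ell+C.\tag{7}
$$
The lower bound follows from (5), (6), (7) and (c).

(ii) On $K$ the first two terms on the right of (5) are $O_K(1/\ell)$.

(iii) This follows from (5), (6), (7), (c) and (d). ∎

We record three consequences. First, $\sigma_x\,dt$ converges weakly to $dt$ on compact intervals. Second, the integral of $\sigma_x$ over a unit interval is bounded, so that
$$
\int w_x(t)\langle t\rangle^{-2}dt\le C.\tag{8}
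$$
This is where the inequality $3/4<1$ matters. Third, for every interval $I$ with $|I|\le1$,
$$
\int_I\sigma_x\ge e^{-C/|I|}.\tag{9}
$$
Indeed, if $|I|\ge4\pi/\ell$ the integral is at least $|I|/2$. Otherwise one uses $\sigma_x\ge e^{-C\ell}$.

## 4. Vanishing of the reproducing kernel

We give $\mathcal B$ the norm
$$
\|E\|_x^2=\int|E/\Xi|^2\,w_x\,dt,
$$
for which $E\mapsto c_x^{1/2}E/\Xi_x$ is unitary onto $\mathbf S_x$. The reproducing kernel on the diagonal is
$$
k_x(z)=\sup\{|E(z)|^2:\|E\|_x\le1\}=k_x(\bar z).
$$

The factor $\sigma_x$ may be very small on most of the line. The next lemma shows that elements of $\mathcal B$ vary too slowly to exploit this.

**Lemma 4.1.** *One has $k_x(z)\le\langle z\rangle^C|G(z)|^2$ for $\operatorname{Im}z\ge0$, uniformly in $x$.*

*Proof.* Let $\|E\|_x=1$, $F=E/G$ and $\tilde F=E^*/G$. By Proposition 3.2(i),
$$
\int|F|^2\sigma_x\langle t\rangle^{-C}dt\le1.\tag{10}
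$$
By (a), for $0\le y\le\frac14$,
$$
|F(t-iy)|\le\langle t\rangle^{Cy}|\tilde F(t+iy)|,\tag{11}
$$
and the same holds with $F$ and $\tilde F$ exchanged. Both functions lie in $H^2_+$. The mean value inequality on discs of radius $\frac14$ therefore shows that both are $O_E(\langle z\rangle^{C})$ for $\operatorname{Im}z\ge0$.

For a large integer $N$, put $F_N=F\cdot(1-iz/N)^{-N}$ and define $\tilde F_N$ likewise. These functions tend to zero at infinity in the closed upper half-plane and have equal moduli on $\mathbb R$. Both are thus bounded there by $M=\max_{\mathbb R}|F_N|=|F_N(t_0)|$.

Since $\big(\frac{N+y}{N-y}\big)^N\le e^{3y}$, (11) gives $|F_N|\le CM$ on the disc $|z-t_0|\le1/(8\log\langle t_0\rangle)$. By Cauchy's estimate, $|F_N|\ge M/2$ on an interval $I\ni t_0$ of length $c/\log\langle t_0\rangle$. Here $c$ does not depend on $N$. Then (9) and (10) give
$$
1\ge M^2\langle t_0\rangle^{-C_1}\min_{t\in I}\,(1+t^2/N^2)^N,
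$$
with $C_1$ independent of $N$, $E$ and $x$. Fixing $N\ge C_1$, we obtain $M\le C$. Hence $|F(z)|\le C|1-iz/N|^N$ for $\operatorname{Im}z\ge0$. ∎

**Proposition 4.2.** *As $x\to\infty$, $k_x\to0$ uniformly on compact subsets of $\mathbb C$.*

*Proof.* Let $x_n\to\infty$ and $\|E_n\|_{x_n}\le1$. By Lemma 4.1 we may pass to a subsequence converging locally uniformly to an entire function $E$. It suffices to show that $E=0$.

Let $K$ be a finite union of compact intervals disjoint from $\mathcal Z$. By Proposition 3.2(ii),
$$
\int_K|E/\Xi|^2dt=\lim_n\int_K|E_n/\Xi|^2\sigma_{x_n}dt\le1/c.
$$
Hence $E/\Xi\in L^2(\mathbb R)$. It has no real pole, so by RH it is entire.

By Lemma 4.1, $E$ has finite order, and therefore so does $E/\Xi$. By Lemma 4.1 and (b), $E/\Xi$ has polynomial growth in $|\operatorname{Im}z|\ge1$. The Phragmén–Lindelöf principle extends this bound to the remaining strip. Thus $E/\Xi$ is a polynomial in $L^2(\mathbb R)$, and it vanishes. ∎

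It follows that, for any finite-dimensional subspace of $\mathcal R$ with a fixed norm $|\cdot|$,
$$
\min_{|r|=1}\|\Xi r\|_x\to\infty.\tag{12}
$$

## 5. The limit of the scaling action

### 5.1. The density of states

Let $V\subset\mathcal B$ be a closed subspace and $(E_j)$ an orthonormal basis of $V$ for $\|\cdot\|_x$. Put
$$
d\nu_x^V=\sum_j|E_j/\Xi|^2\,w_x\,dt,\qquad\nu_x=\nu_x^{\mathcal B}.
$$
For a bounded function $\varphi\ge0$ acting by multiplication, $\operatorname{Tr}(\mathbf S_x\varphi\mathbf S_x)=\int\varphi\,d\nu_x$. If $V$ has codimension $n$, then $\nu_x-\nu_x^V$ is a positive measure of mass $n$.

**Lemma 5.1.** *(i) Let $I$ be a compact interval and $V_I$ the space of $E\in\mathcal B$ such that $E/\Xi$ has no pole in $I$. Then $\nu_x^{V_I}(I)\to0$.*

*(ii) Let $\gamma$ be a zero of multiplicity $m$, and $W_\gamma$ the span of the $\Xi/(z-\gamma)^k$ for $1\le k\le m$. Then $\nu_x^{W_\gamma}(\{|t-\gamma|\ge\eta\})\to0$ for every $\eta>0$.*

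*(iii) One has $\nu_x([t_0,t_0+1])\le C\log\langle t_0\rangle$, uniformly in $x$ and $t_0$.*

*Proof.* (i) Take a circle surrounding $I$ that passes through no zero and encloses no zero outside $I$. The partial sums of $\sum|E_j/\Xi|^2$ are subharmonic inside it. On the circle they are bounded by $k_x/|\Xi|^2$, which tends to zero uniformly. We conclude by the maximum principle and (8).

(ii) If $\Xi r\in W_\gamma$ is a unit vector, then $|r|=o(1)$ by (12). By (8), $\int_{|t-\gamma|\ge\eta}|r(t)|^2w_x\,dt=O_{\gamma,\eta}(|r|^2)$.

(iii) Let $P(z)=\prod_{|\gamma-t_0|\le2}(z-\gamma)$, and let $V$ consist of the elements of $\mathcal B$ divisible by $P(z)(z-t_0)^n$. On $|z-t_0|=3$ one has $|P|\ge1$. There one also has $k_x\le\langle t_0\rangle^C|G(t_0)|^2$, by Lemma 4.1 and (a). For $t\in[t_0,t_0+1]$ the maximum principle gives
$$
\sum_j|E_j(t)|^2\le9^{-n}\langle t_0\rangle^C|G(t_0)P(t)|^2\le9^{-n}\langle t_0\rangle^{C'}|\Xi(t)|^2.
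$$
The second inequality uses (a), (c) and (d). By (8) we obtain $\nu_x^V([t_0,t_0+1])\le1$ for some $n=O(\log\langle t_0\rangle)$. The codimension of $V$ is at most $n+\deg P=O(\log\langle t_0\rangle)$. ∎

### 5.2. The main result

Let $D$ be the operator of multiplication by $\gamma$ in $\ell^2(\mathcal Z)$, where each zero is repeated according to its multiplicity.

**Theorem 5.2.** *Assume RH for $L(s,\chi)$. There are unitaries $U_x:\ell^2(\mathcal Z)\to\mathbf S_x$ with the following properties as $x\to\infty$.*

*(i) For every $\lambda>0$, $\ \vartheta(\lambda)U_x-U_x\lambda^{iD}\to0$ strongly.*

*(ii) For every continuous function $\varphi=O(\langle t\rangle^{-2})$, $\ U_x^*\varphi\,U_x\to\varphi(D)$ in trace norm. In particular (1) holds.*

*Conversely, (1) implies RH for $L(s,\chi)$.*

*Proof.* (i) Choose an orthonormal basis of each $W_\gamma$ and transport it to $\mathbf S_x$. This gives linearly independent unit vectors $h_j^x$, indexed by a fixed enumeration $(\gamma_j)$ of $\mathcal Z$. By Lemma 5.1(ii), the probability measure $|h_j^x|^2dt$ tends to $\delta_{\gamma_j}$. Consequently
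$$
\langle h_j^x\mid h_k^x\rangle\to\delta_{jk},\qquad\|(\lambda^{it}-\lambda^{i\gamma_j})h_j^x\|\to0.
$$
Orthonormalize the first $\lfloor x\rfloor$ vectors by the Gram–Schmidt process, and complete them to an orthonormal basis $(e_j^x)$ of $\mathbf S_x$. For each fixed $j$ one has $\|e_j^x-h_j^x\|\to0$. Let $U_x$ send the standard basis to $(e_j^x)$. Then (i) holds on basis vectors, and hence everywhere.

(ii) By Lemma 5.1(i), $\limsup\nu_x(I)$ is at most the number of zeros in $I$, for every compact interval $I$. By Lemma 5.1(ii), every neighborhood of a zero of multiplicity $m$ has mass at least $m-o(1)$. Thus $\nu_x\to\sum_\gamma\delta_\gamma$ vaguely. Lemma 5.1(iii) controls the tails, so that
$$
\int\varphi\,d\nu_x\to\sum_\gamma\varphi(\gamma).
$$
By linearity we may assume $\varphi\ge0$. The concentration of the $e_j^x$ shows that $U_x^*\varphi\,U_x\to\varphi(D)$ weakly. For positive trace class operators, weak convergence together with convergence of the traces implies convergence in trace norm [Si, Ch. 2].

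For the converse, the left side of (1) is nonnegative when $f=g*g^*$. Weil's positivity criterion then gives RH. ∎

## 6. Eigenvalues and determinants

In this section $\chi$ is real, possibly trivial. Then $\Xi$ is even, and we write its zeros as $\pm\gamma_j$ with $0\le\gamma_1\le\gamma_2\le\cdots$. The map $E(z)\mapsto E(-z)$ is a unitary involution of $\mathcal B$. Up to a constant of modulus one it corresponds to the semilocal Fourier transform.

### 6.1. The square of the scaling operator

Consider the closed quadratic form $\|zE\|_x^2$, defined on the even $E\in\mathcal B$ such that $zE\in\mathcal B$. Let $\Delta_x$ be the associated selfadjoint operator in the closure of this domain. It is the square of the scaling operator compressed to the even Sonin space. Its definition involves only $\Xi_x$.

The space $(\mathcal B,\|\cdot\|_x)$ satisfies de Branges' axioms. Evaluations are continuous, $E\mapsto E^*$ is an isometry, and replacing a nonreal zero of $E$ by its conjugate preserves the norm. The elements of $\Xi\mathcal R$ have no common zero.

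We may therefore apply [dB, Theorems 22, 23, 29, 47]. There are real entire functions $A$ (even) and $B$ (odd), depending on $x$, with the following properties.

- The function $B/A$ maps the upper half-plane to itself, and
$$
k_x(z)=|A(z)|^2\,\frac{\operatorname{Im}(B/A)(z)}{\pi\operatorname{Im}z}.\tag{13}
$$
- The zeros $\pm\alpha_j(x)$ of $A$ are real and simple, with $0<\alpha_1<\alpha_2<\cdots$.
- The reproducing kernels at these zeros are multiples of $A/(z\mp\alpha_j)$. They are mutually orthogonal, and their orthogonal complement is $\mathcal B\cap\mathbb CA$.
- If $A\in\mathcal B$, it is orthogonal to every $E\in\mathcal B$ with $zE\in\mathcal B$.

We multiply $A$ and $B$ by reciprocal real constants so that $A(i)=\Xi(i)$.

**Lemma 6.1.** *The spectrum of $\Delta_x$ consists of the simple eigenvalues $\alpha_j(x)^2$, and*
$$
\det\big(1-(z^2+1)(\Delta_x+1)^{-1}\big)=\prod_j\frac{\alpha_j^2-z^2}{\alpha_j^2+1}=\frac{A(z)}{\Xi(i)}.\tag{14}
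$$

*Proof.* Let $E$ lie in the form domain. Then $E$ is orthogonal to $\mathcal B\cap\mathbb CA$. So is $zE$, since it is odd. With $\mu_j=2/k_x(\alpha_j)$ we get
$$
\|E\|_x^2=\sum\mu_j|E(\alpha_j)|^2,\qquad\|zE\|_x^2=\sum\mu_j\alpha_j^2|E(\alpha_j)|^2.
$$
The functions $A/(z^2-\alpha_j^2)$ lie in the form domain, and so they form an orthogonal basis of eigenvectors. By Lemma 4.1 the even function $A$ has order at most one. Hadamard's factorization gives (14). ∎

### 6.2. Comparison of $A$ with $\Xi$

**Lemma 6.2.** *For $\operatorname{Im}z\ge1$ one has $\log|A(z)/\Xi(z)|=O(\log\langle z\rangle)$, uniformly in $x$.*

*Proof.* Put $\kappa_x=k_x/|\Xi|^2$, and let $z_1,z_2$ have imaginary parts at least $1$. Given $\|E\|_x=1$, set
$$
r=E/\Xi,\qquad E_1(z)=\frac{E(z)-r(z_1)\Xi(z)}{z-z_1}.
$$
By (b), $E_1\in\mathcal B$. By Lemma 4.1, (b) and (8),
$$
\|E_1\|_x\le1+|r(z_1)|\Big(\int\frac{w_x\,dt}{|t-z_1|^2}\Big)^{1/2}\le\langle z_1\rangle^C.
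$$
One has $r(z_1)=r(z_2)-(z_2-z_1)E_1(z_2)/\Xi(z_2)$. Taking the supremum over $E$ gives
$$
\kappa_x(z_1)\le(\langle z_1\rangle\langle z_2\rangle)^C\kappa_x(z_2).
$$
Applying this in both directions, we get $\log(\kappa_x(z)/\kappa_x(i))=O(\log\langle z\rangle)$. By Harnack's inequality the same estimate holds with $\operatorname{Im}(B/A)$ in place of $\kappa_x$. We conclude by (13) and $A(i)=\Xi(i)$. ∎

### 6.3. Infrared and ultraviolet behavior

**Theorem 6.3.** *Let $\chi$ be real, and assume RH for $L(s,\chi)$.*

*(i) For every $j$, $\ \alpha_j(x)\to\gamma_j$ as $x\to\infty$.*

*(ii) Uniformly for large $x$ and $T\ge2$,*
$$
\#\{j:\alpha_j(x)\le T\}=\#\{j:\gamma_j\le T\}+O(\log^2T).
$$

*(iii) Uniformly on compact subsets of $\mathbb C$,*
$$
\det\big(1-(z^2+1)(\Delta_x+1)^{-1}\big)\to\Xi(z)/\Xi(i).
$$

*Conversely, (iii) implies RH for $L(s,\chi)$.*

*Proof.* (i) We use the min–max principle. Let
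$$
r=Q(z^2)\Big/\prod_{k\le j}(z^2-\gamma_k^2),\qquad\deg Q<j.
$$
The functions $\Xi r$ form a $j$-dimensional subspace of the form domain. For $\eta>0$, (8) gives
$$
\|z\,\Xi r\|_x^2\le(\gamma_j+\eta)^2\|\Xi r\|_x^2+O_{j,\eta}(|r|^2).
$$
By (12), $\limsup\alpha_j(x)\le\gamma_j$.

For the lower bound we may assume $\gamma_j>0$. Let $0<T<\gamma_j$ and $I=[-T,T]$. On even functions, membership in $V_I$ imposes at most $j-1$ linear conditions. For $E\in V_I$ in the form domain, Lemma 5.1(i) gives
$$
\|zE\|_x^2\ge T^2\big(1-\nu_x^{V_I}(I)\big)\|E\|_x^2=(T^2-o(1))\|E\|_x^2 .
$$
Hence $\liminf\alpha_j(x)\ge\gamma_j$.

(ii) Let $\Phi=\log(A/\Xi)$ in the upper half-plane, with $\Phi(i)=0$. It is real on the imaginary axis. Lemma 6.2 and the gradient estimate for harmonic functions give
$$
|\Phi'(z)|\le C\,\frac{\log\langle z\rangle}{\operatorname{Im}z}\qquad(\operatorname{Im}z\ge2).\tag{15}
$$
Integrating from $iT$ to $\pm T+iT$ and then down to $\pm T+2i$, we get $\operatorname{Im}\Phi(\pm T+2i)=O(\log^2T)$. On the other hand, the Hadamard products give
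$$
-\operatorname{Im}\Phi'(t+2i)=\sum_{A(\alpha)=0}\frac2{(t-\alpha)^2+4}-\sum_{\gamma\in\mathcal Z}\frac2{(t-\gamma)^2+4}.\tag{16}
$$
By (15), (16) and (d), the function $A$ has $O(\log\langle t\rangle)$ zeros in $[t,t+1]$, uniformly in $x$.

Now integrate (16) over $[-T,T]$. The term of a zero $\beta$ of either function integrates to $\pi\,1_{|\beta|\le T}$, with an error $O\big((1+\big||\beta|-T\big|)^{-1}\big)$. For $|\beta|>2T$ the error is $O(T/\beta^2)$. These errors sum to $O(\log^2T)$, which proves (ii).

(iii) Each factor of the product (14) converges, by (i). By (ii), the tails of $\sum(\alpha_j^2+1)^{-1}$ are small uniformly in $x$. The limit is the Hadamard product of $\Xi(z)/\Xi(i)$.

The determinants have only real zeros, since $\Delta_x\ge0$. The converse therefore follows from Hurwitz's theorem. ∎

## 7. The role of the pole

Let $\chi=1$. Connes and Consani [CC] bound the archimedean Sonin trace by the Weil functional, for test functions of small support subject to two vanishing conditions. If the polar factor is omitted, no vanishing conditions keep the Sonin trace bounded as $S$ grows.

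**Theorem 7.1.** *Assume RH for $\zeta$. For every nonzero $g\in C_c^\infty(\mathbb R_+^*)$,*
$$
\operatorname{Tr}\big(\vartheta(g)\,\mathbf S_x^0\,\vartheta(g)^*\big)\to+\infty\qquad(x\to\infty).
$$

*Proof.* In this proof the constants may depend on $g$. There is a nonzero even function in $L^2(\mathbb R)$ that vanishes on $[-2,2]$ together with its Fourier transform (see [Bu]). Apply $\vartheta(\beta)$ to it, where $\beta\ne0$ is smooth, supported in $[\frac12,2]$, and satisfies $|\widehat\beta(t)|\le Ce^{-\sqrt{|t|}}$. Let $F$ be the Mellin transform of the result. It is real-analytic and not identically zero. For every polynomial $Q$, the product $QF$ lies in the archimedean Sonin space.

Put $\zeta_x=Z_xe^{J_x}=\prod_{p\le x}(1-p^{-s})^{-1}$. As in Proposition 2.1(i), $h_Q=QF/\zeta_x$ belongs to $\mathbf S_x^0$. By Proposition 3.2(iii),
$$
|h_Q(t)|=|Q(t)F(t)|\,e^{-\operatorname{Re}J_x(t)}\langle t\rangle^{O(\ell)}.\tag{17}
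$$

Let $M=J_x(0)\sim2\sqrt x/\ell$. After translation by $-\ell$, the probability density $2\sinh(u/2)/(Mu)$ on $[0,\ell]$ converges in $L^1$ to $\frac12e^{u/2}1_{u<0}$. Hence, uniformly on $\mathbb R$,
$$
\frac{J_x(t)}M=\frac{e^{i\ell t}}{1+2it}+o(1).\tag{18}
$$
Choose $m\ge0$ and $0<\eta<1$ such that $|\widehat g(t)|\ge c|t|^m$ on $[-\eta,\eta]$. Then choose $\theta_1,\theta_2$ with $(1+4\eta^2)^{-1/2}<\theta_1<\theta_2<1$. Put $Y=\{1/\ell\le|t|\le\eta\}$.

By (18), $-\operatorname{Re}J_x\le\theta_1M$ outside $Y$. There is also a set $\Omega_x\subset Y$ of measure at least $c$ on which $|F|\ge c$ and $-\operatorname{Re}J_x\ge\theta_2M$. To obtain it, take a fixed interval close to $0$ on which $F$ does not vanish, and keep the points where $e^{i\ell t}$ is close to $-1$.

Let $n=\lfloor\ell^{2m+1}\rfloor$, and let $Q$ have degree less than $n$ and largest coefficient of modulus $1$. The Remez inequality gives $\int_{\Omega_x}|Q|^2\ge e^{-Cn}$. Moreover $\int\langle t\rangle^k|F|^2\le e^{Ck\log k}$ for $k\ge2$. Every power of $\ell$ is $o(M)$, so (17) yields
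$$
\int_{\mathbb R\setminus Y}|h_Q|^2\le e^{(2\theta_1+o(1))M},\qquad\int_Y|h_Q|^2\ge e^{(2\theta_2-o(1))M},
$$
uniformly in $Q$. Thus every unit vector of an $n$-dimensional subspace of $\mathbf S_x^0$ has at least half of its mass in $Y$. The trace is therefore at least $c\,n\,\ell^{-2m}$, which tends to infinity. ∎
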